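\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\FN}{F_N}
\newcommand{\inv}{^{-1}}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\igeo}{ind_{geo}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmval}{Theorem~\ref{thm:valence}}

\begin{document}
\title{Geography of irreducible automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which pairs of indices occur for the attracting and repelling trees of an iwip outer automorphism of a free group. In the pseudo-Levitt case, apart from one pair of indices, even the two index lists can be prescribed independently. In the parageometric case they cannot: they satisfy a new inequality.
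\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq3$. An element $\Phi\in\Out(\FN)$ is \textbf{iwip} when none of its positive powers preserves the conjugacy class of a proper free factor, and \textbf{atoroidal} when no nontrivial conjugacy class is periodic. The iwips that are not atoroidal are the \textbf{geometric} ones, induced by pseudo-Anosov maps of surfaces with one boundary component \cite{BH}. Each iwip has an attracting tree $T_\Phi$ and a repelling tree $T_{\Phi\inv}$ in the boundary of outer space \cite{LL}.

The two foliations of a pseudo-Anosov map have the same singularities. This paper asks how far the singularities of $T_\Phi$ and $T_{\Phi\inv}$ can differ. By a \textbf{list} we mean a nonempty finite multiset $L$ of positive integers, and $|L|$ is its sum. The \textbf{index list} $L(\Phi)$ of an atoroidal iwip has one entry $\val(P)-2$ for each orbit of branch points $P$ of $T_\Phi$. (The usual convention halves the entries.) Its sum is the geometric index $\igeo(T_\Phi)$. This lies between $1$ and $2N-2$, and equals $2N-2$ exactly when the tree is geometric \cite{GL}.

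Coulbois and Hilion \cite{CH} proved that $\igeo(T_{\Phi\inv})$ is the $\CQ$-index of $T_\Phi$, and deduced that there are four kinds of iwips. Either $\Phi$ is geometric, and both indices are $2N-2$; or $\Phi$ is \textbf{parageometric}, and only $\igeo(T_\Phi)$ is maximal; or $\Phi\inv$ is parageometric; or $\Phi$ is \textbf{pseudo-Levitt}, and neither index is maximal. That two maximal indices force $\Phi$ to be geometric goes back to Guirardel \cite{Gui} and Handel and Mosher \cite{HM07}. The classification only records whether each index is maximal, and does not say which values occur together.

For a single tree more is known. Handel and Mosher \cite[Question~6]{HM11} asked which lists occur for nongeometric iwips. Pfaff \cite{Pf3} for $N=3$, and Coulbois and Lustig \cite{CLb} for all $N$, realized every list of sum at most $2N-3$. Their constructions give no control of the inverse. They also leave out the parageometric case, about which Pfaff asks in \cite{Pf3}; the geometric case is the subject of Masur and Smillie \cite{MS}. For the two trees together, the closest result is due to J\"ager and Lustig \cite{JL}, who realized the pair of one-entry lists $(2N-2)$, $(2N-3)$. Kapovich, Maher, Pfaff and Taylor \cite{KMPT} showed that both lists of a random automorphism consist of $1$'s.

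Say that $L^-$ \textbf{supports} $L^+$ if the entries $\ell\geq2$ of $L^+$ can be matched with distinct entries $\ell'\geq\ell-1$ of $L^-$. Our main result is the following.

\begin{thmmain}
Let $N\geq3$.
\begin{enumerate}
\item A pair of integers $(s^+,s^-)$ equals $(\igeo(T_\Phi),\igeo(T_{\Phi\inv}))$ for some atoroidal iwip $\Phi\in\Out(\FN)$ if and only if $1\leq s^\pm\leq2N-2$ and $(s^+,s^-)\neq(2N-2,2N-2)$.
\item Any two lists whose sums are at most $2N-3$, and not both equal to $2N-3$, are $L(\Phi)$ and $L(\Phi\inv)$ for some pseudo-Levitt iwip $\Phi$.
\item If $\Phi$ is parageometric, then $L(\Phi\inv)$ supports $L(\Phi)$. Conversely, if $N\geq4$, $|L^+|=2N-2$, $|L^-|=2N-4$ and $L^-$ supports $L^+$, then some parageometric iwip has $L(\Phi)=L^+$ and $L(\Phi\inv)=L^-$.
\item If $N\geq4$, every list of sum $2N-2$ is the index list of a parageometric iwip.
\end{enumerate}
\end{thmmain}

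By (1), the classification of \cite{CH} is the only relation between the two indices. Part (2) contains the existence theorem of \cite{CLb}, and (4) completes the answer to the question of Handel and Mosher for $N\geq4$. One might expect (2) to extend to all lists allowed by (1). Part (3) shows that this is false: for instance, $L(\Phi)=(2N-2)$ forces $L(\Phi\inv)=(2N-3)$. We do not determine all pairs of lists, and the cases left open are stated in Section~\ref{sec:geo}.

The obstruction in (3) comes from a statement about trees.

\begin{thmval}
Let $T$ be a geometric indecomposable tree in the boundary of outer space, on which $\FN$ acts freely. Then $\#\CQ\inv(P)\geq\val(P)-1$ for every $P\in T$.
\end{thmval}

It is proved in Section~\ref{sec:constraint}. In Section~\ref{sec:pl} we build pseudo-Levitt automorphisms by perturbing a product of transvections that is a train-track map in both directions. Such products with one illegal turn appear in \cite{Pf2}, and the removal of Nielsen paths by legalizing turns is an idea of \cite{CLa,CLb}. In Section~\ref{sec:para} we build parageometric automorphisms from self-similar systems of interval translations. The moves there are Rips moves \cite{BF95} run backwards, and are inspired by the induction of Arnoux and Rauzy \cite{AR}.

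\section{Index lists}

We collect the results we use. For an atoroidal iwip $\Phi$, the action on $T_\Phi$ is free \cite{GJLL} and indecomposable \cite{CH}. For a tree $T$ with dense orbits, the map $\CQ$ of \cite{LL} satisfies $\CQ(X)=P$ whenever $g_n\to X\in\partial\FN$ and $g_np\to P$ for some $p\in T$. Two automorphisms are \textbf{isogredient} if they are conjugate by an inner automorphism. We write $\Att(\phi)$ for the set of attracting fixed points of $\phi$ in $\partial\FN$, and $\Lambda_\Phi$ for the attracting lamination. Every segment of a leaf of $\Lambda_\Phi$ occurs in all high iterates of any non-periodic conjugacy class \cite{BFH}.

\begin{prop}[{\cite{GJLL}, \cite[Section~4]{CH}, \cite[Theorem~1.2]{KL}}]\label{prop:facts}
Let $\Phi$ be an atoroidal iwip and let $m>0$ be sufficiently divisible.
\begin{enumerate}[(a)]
\item Each fixed point in $\partial\FN$ of an automorphism $\phi\in\Phi^m$ is attracting or repelling. The list $L(\Phi)$ has one entry $\#\Att(\phi)-2$ for each isogrediency class in $\Phi^m$ with $\#\Att(\phi)\geq3$.
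\item These sets $\Att(\phi)$ are exactly the fibers with at least three points of the map $\CQ$ of $T_{\Phi\inv}$. Isogrediency classes correspond to orbits of fibers.
\item Any two points of such a set are joined by a finite chain of leaves of $\Lambda_\Phi$ with endpoints in the set.
\end{enumerate}
\end{prop}

A \textbf{direction} is an oriented edge, or a basis element or its inverse; $\bar d$ is the reverse of $d$. The path $\bar dd'$ crosses the \textbf{turn} $\{d,d'\}$. For a train-track map $f$, two directions lie in the same \textbf{gate} if a power of the derivative $Df$ identifies them. The \textbf{Whitehead graph} at a vertex joins two gates when an iterated image of an edge crosses a turn between them.

\begin{prop}[{\cite[Proposition~4.1]{Pf2}, \cite[Sections~4 and~8]{CLa}}]\label{prop:criterion}
Let $f$ be a train-track representative of $\Phi$ that fixes the vertices and has primitive transition matrix, connected Whitehead graphs and no periodic Nielsen path. Then $\Phi$ is an atoroidal iwip, and $L(\Phi)$ has one entry $b-2$ for each vertex with $b\geq3$ gates.
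\end{prop}

If a periodic Nielsen path exists, there is one with exactly one illegal turn \cite{BH}. Finally, the free factor graph is hyperbolic, the iwips are its loxodromic elements, and they satisfy the WPD condition \cite{BF14}. In particular, two iwips with the same attracting point in its boundary have a common positive power.

\section{A constraint on geometric trees}\label{sec:constraint}

Recall that $T$ is \textbf{indecomposable} if, for any nondegenerate arcs $I$ and $J$, the arc $J$ is covered by translates $u_1I,\dots,u_nI$ such that consecutive ones share a nondegenerate arc. The directions at $P\in T$ are the components of $T\smallsetminus\{P\}$.

\begin{thm}\label{thm:valence}
Let $T$ be a geometric indecomposable tree in the boundary of outer space, on which $\FN$ acts freely. Then $\#\CQ\inv(P)\geq\val(P)-1$ for every $P\in T$.
\end{thm}

\begin{proof}
Since $T$ is geometric, there is a finite subtree $K\subset T$ such that, for each $p\in T$, the set $\{g: p\in gK\}$ spans a subtree of the Cayley tree \cite[Sections~I and~II]{GL}. For a pair $\tau$ of directions at $P$, let $\Gamma(\tau)$ be the set of $g$ such that $gK$ meets both directions of $\tau$. It also spans a subtree, because two such translates share an arc through $P$ with these directions.

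If $\Gamma(\tau)$ is infinite, it contains a ray $(g_n)$ with endpoint $X$. A subsequence of $g_n\inv P\in K$ converges to a point $p$. Along it $g_np\to P$, so $\CQ(X)=P$. Two different pairs cannot give the same $X$: the points $g_n\inv P$, which are distinct by freeness, would then be branch points of $K$ for all large $n$. So it suffices to find $\val(P)-1$ pairs $\tau$ with $\Gamma(\tau)$ infinite.

For a nondegenerate arc $I$, let $W_I$ be the graph on the directions at $P$ in which two directions are adjacent if some translate of $I$ meets both. This graph is connected. Indeed, cover an arc that meets two given directions by translates $u_iI$ as in the definition. Each $u_iI$ meets one direction or two adjacent ones, and consecutive translates meet a common direction.

Take infinitely many disjoint arcs $I\subset K$. As $\val(P)$ is finite, infinitely many of them give the same connected graph $W$. If $\tau$ is an edge of $W$, each of these arcs provides some $g\in\Gamma(\tau)$ with $g\inv P\in I$, so $\Gamma(\tau)$ is infinite. The graph $W$ has at least $\val(P)-1$ edges.
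\end{proof}

\section{Pseudo-Levitt automorphisms}\label{sec:pl}

Sections~\ref{sec:models} to~\ref{sec:three} prove the following.

\begin{thm}\label{thm:pl}
If $|L^+|\leq2N-3$ and $|L^-|\leq2N-4$, there is an atoroidal iwip $\Phi$ with $L(\Phi)=L^+$ and $L(\Phi\inv)=L^-$.
\end{thm}

\subsection{Perturbations of a model}\label{sec:models}

Fix a basis of $\FN$ and a partition of its directions into at least three gates. A word, ray or line is \textbf{legal} if it has no subword $\bar dd'$ with $d,d'$ in the same gate. A \textbf{train-track morphism} is an automorphism that sends legal words to legal words without cancellation. A \textbf{model} is a train-track morphism $\psi$ such that:
\begin{itemize}
\item its outer class is iwip, and the image of each letter has length at least $2$;
\item the images of the directions in a gate all begin with the same direction, which lies in that gate;
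\item the image of any line with exactly one illegal turn is legal.
\end{itemize}
For each gate $j$, the iterates $\psi^n$ then converge, uniformly on the legal rays that begin in $j$, to a fixed ray $R_j$.

Let $\Sigma$ be a set of at least three gates. A \textbf{star} with center $g\in\FN$ and type $\Sigma$ is a set $\{gX_j: j\in\Sigma\}$, where $X_j$ is a legal ray beginning in $j$. A \textbf{tripod} is a star with three points, that is, three boundary points pairwise joined by legal lines.

Call an automorphism $h$ \textbf{admissible} if $h\psi$ sends legal lines to legal lines. For a triple $\tau$ of gates, $\{h(R_j):j\in\tau\}$ is then a tripod. Denote its type by $h_*\tau$ and its center by $g_\tau$. A \textbf{polygon} of $h$ is a maximal set $\Sigma$ of at least three gates all of whose triples are periodic under $h_*$. Let $L(h)$ be the list of the numbers $\#\Sigma-2$ over all polygons.

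\begin{lem}\label{lem:perturb}
If $h$ is admissible and $n$ is large, the outer class $\Phi$ of $\phi=h\psi^n$ is an atoroidal iwip, and $L(\Phi)=L(h)$.
\end{lem}

\begin{proof}
Let $C=\max|g_\tau|$. The automorphism $h$ is bi-Lipschitz and is continuous on $\partial\FN$. The automorphism $\psi^n$ stretches legal words by at least $2^n$ and brings legal rays close to the $R_j$. Hence the following hold for large $n$.
\begin{enumerate}[(a)]
\item $\phi$ sends lines with at most one illegal turn to legal lines. It at least doubles the length of legal cyclic words.
\item $\phi$ sends a tripod with center $g$ and type $\tau$ to a tripod with center $\phi(g)g_\tau$ and type $h_*\tau$. The induced bijection between the gates depends only on $\tau$.
\item If the centers of two tripods are joined by a legal segment, the centers of their images are at least twice as far apart.
\item If two legal rays begin in the same gate and share $\ell\geq0$ letters, their images share more than $2\ell+C$ letters.
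\end{enumerate}

Suppose that $h$ sends the attracting point of $\psi$ in the boundary of the free factor graph to the repelling one. Then $\psi^kh\psi^k=h$ in $\Out(\FN)$ for arbitrarily large $k$. This is impossible, since the left side stretches a legal cyclic word by at least $2^k$. So, by the usual ping-pong argument, $h\psi^n$ is loxodromic for large $n$, and $\Phi$ is iwip. By (a), the leaves of $\Lambda_\Phi$ are legal.

\emph{Claim.} Let $E$ be a set of at least three fixed points of a representative of a positive power of $\Phi$, any two of which are joined by a chain of leaves with endpoints in $E$. Then $E$ is a star, and all triples of its type are periodic.

Indeed, let $X,Y,Z\in E$ be distinct. If the lines $(X,Y)$ and $(Y,Z)$ are legal, then $(X,Z)$ has at most one illegal turn. Being fixed, it is legal by (a). So all lines between points of $E$ are legal. By (c) all tripods in $E$ have the same center, and by (b) their types are periodic. This proves the claim.

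In particular $E$ is finite. If $\Phi$ were geometric, the ends of the leaves bounding the complementary region of a lift of the boundary curve would form an infinite set $E$. Thus $\Phi$ is atoroidal. By Proposition~\ref{prop:facts}, the claim applies to every set $\Att(\phi')$ with $\phi'\in\Phi^m$ that has at least three points.

Conversely, consider a star whose type has only periodic triples. Its image is a star: otherwise it would contain two tripods with the same center and type, whereas $h_*$ is injective on periodic triples. So, for $m$ sufficiently divisible, each polygon $\Sigma$ gives an automorphism $\phi_\Sigma\in\Phi^m$ that sends the stars with center $1$ and type $\Sigma$ to such stars, gate by gate. For $j\in\Sigma$, property (d) shows that $\phi_\Sigma$ contracts the Cantor set of legal rays beginning in $j$. Its fixed point there attracts other points, so it is not repelling, and is therefore attracting. By the claim and the maximality of $\Sigma$, the set $\Att(\phi_\Sigma)$ is a star of type $\Sigma$. Different polygons thus give different isogrediency classes.

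Finally, let $\phi'\in\Phi^m$ have at least three attracting points. Up to isogrediency, they form a star with center $1$, whose type lies in a polygon $\Sigma$. On $\partial\FN$ we have $\phi'=g\phi_\Sigma$ for some $g\in\FN$. Both maps send a tripod of this star to a tripod with center $1$, so $g=1$. Proposition~\ref{prop:facts}(a) now gives $L(\Phi)=L(h)$.
\end{proof}

Property (b) also gives a composition rule. If $h_1$ and $h_2$ are admissible and $n$ is large, then $h_2\psi^nh_1$ is admissible and
\begin{equation}\label{eq:compose}
(h_2\psi^nh_1)_*=h_{2*}h_{1*}.
\end{equation}

\subsection{A model whose inverse is a model}

Put $M=4N$. Let $(q_i)_{i\in\Z}$ be a sequence of directions in which any three consecutive terms involve three different letters and any five consecutive terms are distinct. Step $i$ is the transvection
\[
q_i\mapsto u_iq_i,\qquad u_i=q_{i-1}^M\,\bar q_{i+2}^{\,M},
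\]
which fixes the other letters. Going \textbf{forwards}, we apply the steps in increasing order. Going \textbf{backwards}, we apply their inverses in decreasing order. Both processes have the form
\[
p_i\mapsto v_ip_i,\qquad v_i=p_{i-k}^M\,\bar p_{i+3-k}^{\,M},
\]
with $k=1$ and $p_i=q_i$ forwards, and $k=2$ and $p_i=q_{-i}$ backwards.

Just before step $i$, declare the gates to be the $k$ pairs $\{p_{j-k},p_j\}$ with $i\leq j<i+k$, and singletons. The derivative of the step sends $p_i$ to $p_{i-k}$ and fixes the other directions. It induces a bijection from the old gates to the new ones, through which we identify them, and $\{p_{i-k}\}$ is one of the new gates. The word $v_ip_i$ is legal for the new gates: it ends with the turn $\{p_{i+3-k},p_i\}$, and $v_i$ involves neither the letter $p_i$ nor, when $k=2$, the letter $p_{i-1}$. So every step is a train-track morphism.

After step $i$, call $p_i,\dots,p_{i-k+1}$ the \textbf{holes}. Each two-element gate contains one hole. In the image of a legal word under at least $k$ steps, the first letter is not a hole, and:
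\begin{itemize}
\item[(H)] if $k=1$, each $p_i$ is preceded by $\bar p_{i+2}$; if $k=2$, each $p_i$ is preceded by $\bar p_{i+1}$, and each $p_{i-1}$ by $\bar p_{i-2}$.
\end{itemize}

A line with one illegal turn becomes legal within $2k$ steps. Indeed, if it is still illegal after $k$ steps, then at one of the next $k$ steps, say step $i$, its illegal turn is $\{p_i,y\}$ with $y=p_{i-k}$. The two branches are $p_i\cdots$ and $ye\cdots$, where $e\neq y$ by (H). The image of the first begins with exactly $r$ letters $y$, where $r\in\{M,2M\}$. The image of the second begins with exactly $1$ or $r+1$ of them. So the images separate at a turn containing $y$, and this turn is now legal.

Take a basis $a_1,\dots,a_{N-1},c$. For $N\geq4$ consider the blocks
\[
\mathsf A=(a_1,\dots,a_{N-1},\bar a_1,\dots,\bar a_{N-1}),\qquad
\mathsf B=(a_1,\dots,a_{N-1},c,\bar a_1,\dots,\bar a_{N-1}).
\]
Any concatenation of them is an allowed sequence. The steps in a block, and the gates at its ends, do not depend on the neighboring blocks. For $N=3$ use only $\mathsf B=(a_1,a_2,c,\bar a_1,\bar a_2,\bar c)$. Let $\psi$ be a power of the product of the steps of $\mathsf B$ that fixes every gate, both forwards and backwards.

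\begin{lem}
The automorphisms $\psi$ and $\psi\inv$ are models, with $2N-1$ and $2N-2$ gates.
\end{lem}

\begin{proof}
It only remains to see that $\psi$ is iwip, and we apply Proposition~\ref{prop:criterion}. There is no periodic Nielsen path, since a single illegal turn never survives. The transition matrix is primitive, since step $i$ sends the letter $q_i$ over itself and over $q_{i-1}$. Let $\ell$ be the length of $\mathsf B$, and give the gate $\{q_{i-1},q_i\}$ present before step $i$ the label $i$ modulo $\ell-1$. This agrees with the identification of gates. Step $i$ creates the turn $\{q_i,q_{i+2}\}$, which joins the labels $i+1$ and $i+2$. For $N\geq4$ the only unlabeled gate is $\{\bar c\}$, and the word $c^2$ joins it to a labeled one. So the Whitehead graph is connected.
\end{proof}

Since $(h\psi^n)\inv$ is conjugate to $h\inv\psi^{-n}$, Lemma~\ref{lem:perturb} reduces Theorem~\ref{thm:pl} to the following task. We must find $h$ admissible for $\psi$, with $h\inv$ admissible for $\psi\inv$, such that $L(h)=L^+$ and $L(h\inv)=L^-$.

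\subsection{Heights}

Let $N\geq4$. Take a power of the product of the steps of $\mathsf A$ that fixes every gate in both directions. Replace each $u_i$ by $c^{n_i}u_ic^{-m_i}$, and call the result $h$. Forwards the new word begins with $c^{n_i}$, and backwards it begins with $c^{m_i}$. We show that the $n_i$ can be chosen to make $L(h)=L^+$, whatever the $m_i$. The argument applies to both values of $k$, so the $m_i$ can be chosen to make $L(h\inv)=L^-$, whatever the $n_i$.

Call a reduced word \textbf{very legal} if it has no subword $\bar dc^md'$ with $m\in\Z$ and with $d\neq d'$ in the same gate. By (H), the $\psi$-image of a legal line is very legal, because the holes at the ends of $\mathsf B$ are preceded by letters other than $c^{\pm1}$. Consider a subword $\bar dc^md'$ of a very legal word, with $d,d'\neq c^{\pm1}$. If $d\neq d'$, the gates of $d$ and $d'$ are distinct and remain so after a step. If $d=d'$, then $m\neq0$, and a modified step leaves $m$ unchanged. Hence a modified step cancels no letter other than $c^{\pm1}$, and it preserves very legal words. So $h$ is admissible.

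A ray $c^md\cdots$ with $d\neq c^{\pm1}$ has \textbf{height} $m$ and \textbf{exit} $d$. The exit of a ray $R_j$ is not a hole, and this persists along the steps. A modified step acts on the exit by the derivative of the original step. It adds its initial exponent to the height if the exit is $p_i$, and otherwise keeps the height. Every exit is moved at some step, since $\mathsf A$ contains all directions except $c^{\pm1}$. We may therefore prescribe an integer $n(j)$ for each of the $2N-k-2$ gates $j\neq c,\bar c$, so that $h$ adds $n(j)$ to the height of those rays $R_{j'}$ whose exit is in $j$, and preserves that exit gate.

For $j\neq c,\bar c$ the ray $R_j$ has height $0$. The ray $R_c$ has height at least $M$. Indeed, in $\mathsf B$, after the step with $p_i=c$, an image can only come to begin with $c$ through the word $v_{i+k}=c^M\cdots$. The ray $R_{\bar c}$ has height $-1$, because that step sends $\bar c$ to $\bar c\,\bar v_i$, and no other direction is ever sent to $\bar c$. Let $j_0$ be the exit gate of $R_{\bar c}$.

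Let $(\ell_1,\dots,\ell_r)$ be the desired list; its sum is at most $2N-k-2$. Choose disjoint sets $\Sigma_1,\dots,\Sigma_r$ of gates other than $c,\bar c$, with $\#\Sigma_t=\ell_t$ and $j_0\in\Sigma_1$. Put $n(j)=t-1$ on $\Sigma_t$. Give the remaining gates distinct values in $[-2N,-2]$. Then $h(R_c)$ is higher than all the other $h(R_j)$, and $h(R_{\bar c})$ is alone at height $-1$.

The center of three of these rays lies on the axis of $c$, at their median height. A ray leaves the center through $c$, through $\bar c$, or through its exit, according as it is higher than, lower than, or at that height. So $h_*$ fixes every triple in $P_t=\Sigma_t\cup\{c,\bar c\}$. A triple with median height $t-1\geq0$ is sent into $P_t$. A triple with median height $-1$ is sent to $\{c,\bar c,j_0\}\subset P_1$. A triple with lower median height is sent to a triple $\{c,\bar c,j\}$ with median height $-1$. The polygons are therefore $P_1,\dots,P_r$. This proves Theorem~\ref{thm:pl} for $N\geq4$.

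\subsection{Rank three}\label{sec:three}

Now $q_{i+3}=\bar q_i$ and $u_i=q_{i-1}^\nu$ with $\nu=2M$. Let $h$ be the product defining $\psi$ with a single word $u_i$ changed, at least two steps away from both ends. Write $q=q_i$, $A=q_{i-1}$ and $B=q_{i+1}$. Forwards, the illegal words after this step are $\bar Bq$ and its inverse. Backwards, the following step is $A\mapsto B^\nu A$, and the illegal words after it are $Bq$, $qA$ and their inverses.

\emph{Changing the forward list.} Take $u_i=\bar A^\epsilon\bar BA^\nu$ with $\epsilon\in\{1,2\}$. Backwards, the two steps compose to
\[
A\mapsto B^\nu A,\qquad q\mapsto(\bar A\bar B^\nu)^{\nu-1}\bar ABA(B^\nu A)^{\epsilon-1}q .
\]
This is a train-track morphism with the same derivative as before, so $(h\inv)_*$ is the identity.

Forwards, each $A$ is preceded by $\bar B$, by (H). So at most one letter of $u_i$ cancels, each $q$ ends up preceded by $A$, and the image is legal. Before the step, the rays with labels $i,\dots,i+4$ begin with $q$, $B$, $\bar AB$, $\bar q$, $\bar B$. After it, the first begins with $\bar A^\epsilon\bar B$, and the others begin as before. The directions $A,B,\bar A,\bar B$ then have labels $i,i+1,i+2,i+4$. Hence $h_*$ sends the triples containing both $i$ and $i+2$ to $\{i,i+1,i+2\}$ if $\epsilon=2$, and to $\{i,i+1,i+4\}$ if $\epsilon=1$. In the other triples it replaces $i$ by $i+2$. Call these maps $\mathsf s_i$ and $\mathsf k_i$, where $i\in\Z/5$. Composing them gives every list of sum at most $3$:
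\[
\begin{array}{c|cccccc}
\text{map}&\mathrm{id}&\mathsf s_0&\mathsf s_1\mathsf s_0&\mathsf k_0&\mathsf s_1\mathsf k_0&\mathsf k_1\mathsf k_0\\ \hline
\text{polygons}&01234&1234,\ 012&023,\ 123,\ 234&1234&123,\ 234&234
\end{array}
\]

\emph{Changing the backward list.} Take $u_i=A^\nu B(\bar AB^{\nu+1})^\eta$ with $\eta\in\{0,1\}$. Forwards, this step is a train-track morphism with the same derivative as before, so $h_*$ is the identity. Backwards, the two steps compose to
\[
A\mapsto B^\nu A,\qquad q\mapsto\bar B(A\bar B)^\eta(\bar A\bar B^\nu)^\nu q .
\]
Consider a subword $\bar dB^md'$, with $d,d'\neq B^{\pm1}$, before these steps. By (H) each $B$ is preceded by $\bar q$. So $|m|\leq1$, with $m=1$ only if $d=q$, and $m=-1$ only if $d'=q$. It follows that the new exponent of $B$ is nonzero, unless the subword is $A\bar q$ or its inverse, whose turn is unchanged and legal. So only letters $B^{\pm1}$ cancel, and the image is legal.

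The four rays begin with $q$, $A$, $\bar Bq$, $\bar q$; label their gates $1,2,3,4$. After the two steps they begin with $\bar Be$, $B$, $\bar B^2e$, $\bar q$, where $e=\bar A$ if $\eta=0$ and $e=A$ if $\eta=1$. The directions $\bar A,B,\bar B,A$ now lie in the gates $1,2,3,4$. So the triples $123$ and $134$ are sent to $123$ if $\eta=0$, and to $234$ if $\eta=1$. The other two triples are sent to $234$. This gives the lists $(1,1)$ and $(1)$, and the identity gives $(2)$.

Each modification acts trivially on the triples for the opposite direction. So \eqref{eq:compose} allows us to combine them, which completes the proof of Theorem~\ref{thm:pl}.\qed

\subsection{The top pair}

\begin{prop}\label{prop:corner}
There is an atoroidal iwip $\Psi$, conjugate to its inverse, with $L(\Psi)=(2N-3)$.
\end{prop}

\begin{proof}
Take a basis $x,y_1,\dots,y_{N-1}$, and put $w=y_1\cdots y_{N-1}$ and $v=y_1^2wy_{N-1}^2$. With the convention that unlisted letters are fixed, define
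\[
\kappa_j:\ x\mapsto y_jx,\ \ y_j\mapsto y_jx\,y_1\cdots y_j;\qquad
\sigma:\ x\mapsto vx;\qquad
\theta:\ x\mapsto xw,\ \ y_i\mapsto\bar y_{N-i}\ \text{ for all }i.
\]
(The $\kappa_j$ are close to the automorphisms of \cite{JL}.) We have $\theta(w)=\bar w$ and $\theta(v)=\bar v$. Evaluating on the basis gives $\theta^2=1$, $\kappa_{N-j}\theta\kappa_j=\theta$ and $\sigma\theta\sigma=\theta$. So $\psi=\sigma\kappa_1\cdots\kappa_{N-1}$ satisfies $\theta\psi\inv\theta=\sigma\inv\psi\sigma$.

The automorphism $\psi$ is positive, with primitive transition matrix. Its derivative sends $x$ to $y_{N-1}$ and fixes the other directions, so it has $2N-1$ gates. Images of letters contain $xy_1$, $y_1y_1$, $y_{j-1}y_j$ and $y_jy_{j-1}$, the last being created by $\kappa_{j-1}\kappa_j$. So the Whitehead graph is connected.

Consider two positive rays that begin with $x$ and $y_{N-1}$, and whose $\psi$-images again separate at this turn. Just before $\sigma$ is applied, they must separate at $\{x,y_1\}$. The branch that begins with $y_1$ is part of an image under $\kappa_1$, so it does not contain $y_1^3$. After $\sigma$, it begins with exactly $1$, $2$, $4$ or $5$ letters $y_1$, while the other branch begins with exactly $3$. They then separate at a turn containing $y_1$, a contradiction. So there is no periodic Nielsen path, and Proposition~\ref{prop:criterion} applies.
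\end{proof}

\section{Parageometric automorphisms}\label{sec:para}

\subsection{Self-similar interval systems}

An \textbf{interval system} $S$ on a marked graph $\Gamma$ consists of a compact interval $K_v\subset\R$ for each vertex $v$, and a subinterval $K_d\subset K_v$ for each direction $d$ at $v$. We call $K_d$ the \textbf{base} of $d$. The bases $K_d$ and $K_{\bar d}$ must have the same length, the \textbf{width} of the edge. A direction is \textbf{central} if its base contains $0$. It is \textbf{on top} on the right if its base contains the right end of $K_v$, and similarly on the left.

Take a copy of $K_v$ for each lift of $v$ to the universal cover $\widetilde\Gamma$, and glue these copies along the bases by translations. The result is an $\R$-tree $T$ with an action of $\FN$. The \textbf{leaf} of $P\in T$ is the subtree of $\widetilde\Gamma$ formed by the vertices and edges whose intervals contain $P$. The two endpoints of the base of an edge define its two \textbf{sides}, each of which lies in a leaf. So does each end of an interval $K_v$.

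Let $d$ and $e$ be directions of different edges at $v$, and let $e$ end at $v'$. Suppose that $K_d$ is disjoint from $K_e$ and lies to its right, and that $\bar e$ is on top on the right. To \textbf{slide} $d$ along $e$, replace $K_e$ by the convex hull of $K_e\cup K_d$. Extend $K_{\bar e}$ and $K_{v'}$ to the right by the same amount. Then move the origin of $d$ to $v'$, translating its base along $e$. The induced map of graphs is $d\mapsto ed$. Slides on the left are symmetric.

A slide does not change $T$, since collapsing the new part of $K_{v'}$ along $\bar e$ restores the old system. No leaf crosses the turn $\{d,e\}$. So reduced paths in leaves are sent to reduced paths in leaves.

\begin{prop}\label{prop:system}
Suppose that a sequence of slides and renamings of edges takes $(\Gamma,S)$ to $(\Gamma,\lambda S)$, where $\lambda>1$, and let $f:\Gamma\to\Gamma$ be the induced map. Assume that:
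\begin{enumerate}[(i)]
\item all widths are positive, and each end of each $K_v$ lies in at least two bases;
\item $f$ has primitive transition matrix and connected Whitehead graphs;
\item each vertex $v$ has $b_v\geq3$ central directions; $Df$ fixes them, and eventually sends every other direction to one of them.
\end{enumerate}
Then the inverse $\Phi$ of the outer class of $f$ is a parageometric iwip, $T_\Phi=T$, and $L(\Phi\inv)=(b_v-2)_v$.
\end{prop}

\begin{proof}
Each edge lies in a leaf, so $f$ is a train-track map. A lift $\tilde f$ induces a homothety $H$ of $T$, of ratio $1/\lambda$, and sends the leaf of $P$ into the leaf of $H(P)$. Thus $T\cdot\Phi=\lambda T$.

If a lift of $f^m$ fixes a point of $\widetilde\Gamma$, the associated homothety maps the interval over this point into itself. That interval therefore contains the center of the homothety. So two fixed points of the same lift lie in one leaf, and the path between them is expanded without cancellation. Hence $f$ has no periodic Nielsen path. By Proposition~\ref{prop:criterion}, $\Phi$ is an atoroidal iwip and $L(\Phi\inv)=(b_v-2)_v$.

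If $g\neq1$ fixes a point of $T$, then so does each $\Phi^n(g)$, and their axes lie in leaves. The loop of $g$ is then, for every $n$, the image under $f^n$ of a loop without cancellation. This is impossible, so the action is free.

We now count directions as in \cite{GL}. The directions at $P$ that point to the right correspond to the components of its leaf, once the right sides and right ends have been removed. The same holds on the left. The leaf is a tree, so
\begin{equation}\label{eq:val}
\val(P)-2=\#\{\text{sides in the leaf of }P\}-\#\{\text{ends in the leaf of }P\}.
\end{equation}
By (i) this number is nonnegative. So $T$ has no extremal point; being the union of the translates of a compact set, it is minimal. By the North-South dynamics of \cite{LL}, $T=T_\Phi$. Summing \eqref{eq:val} over orbits gives $\igeo(T)=-2\chi(\Gamma)=2N-2$.
\end{proof}

\begin{lem}\label{lem:chains}
Suppose in addition that $0$ is interior to each $K_v$, and let $\pi_v$ be the number of bases at $v$ that have $0$ as an endpoint. Then $L(\Phi)$ consists of the nonzero $\pi_v$, together with entries equal to $1$.
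\end{lem}

\begin{proof}
Every end is moved by some slide. From then on it lies in exactly two bases, so this holds in $\lambda S$, in $S$, and at every stage. Joining sides at the ends produces finitely many paths in leaves, which we call \textbf{chains}. By \eqref{eq:val}, $\val(P)-2$ is the number of chains in the leaf of $P$.

Consider a slide of $d$ along $e$ on the right. The right endpoint of $K_e$ and the left endpoint of $K_d$ are extremities of chains. The new chains are the images of the old ones, with one edge $e$ removed at each of these two extremities. So $f$ induces a bijection from the chains of $S$ to those of $\lambda S$, under which each new chain is contained in the image of the old one. Regard each origin $0\in K_v$ as an additional degenerate chain, which is sent to itself.

The map $f$ is injective on leaves, and it expands their Perron--Frobenius length. There are finitely many orbits of pairs of chains in a common leaf, and the distance between the chains of such a pair is expanded. So this distance is zero. Two distinct chains share no side, so they meet in a single point $p$ of some $K_v$. The corresponding chains of $\lambda S$ also meet, necessarily at $p$. Hence the finite set of meeting points of $S$ is invariant under $p\mapsto p/\lambda$, and $p=0$.

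Thus a leaf without an origin contains at most one chain. The leaf of the origin of $K_v$ contains no other origin, and its nondegenerate chains are the $\pi_v$ chains that end there.
\end{proof}

\subsection{Itineraries}\label{sec:itin}

A \textbf{shuttle} is an edge $x$ such that $K_x$ lies to the right of $0$ and $K_{\bar x}$ lies to the left of $0$. Suppose that $x$ and $\bar x$ are on top on their respective sides. Let $d$ be an edge with the same origin and terminus as $x$, such that $K_d$ is to the left of $K_x$ and $K_{\bar d}$ is to the right of $K_{\bar x}$. The \textbf{switch} $\delta_d$ slides $d$ along $x$, then slides $\bar d$ along $\bar x$, and renames the two edges. It induces
\[
x\mapsto d,\qquad d\mapsto d\bar xd .
\]
It extends $K_d$ on the right and $K_{\bar d}$ on the left, and does not move their other endpoints. Afterwards $d$ and $x$ are on top on the right, $\bar d$ and $\bar x$ are on top on the left, and the bases of the shuttle lie beyond the previous ends.

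When a slide or a switch places a non-central direction at an end of $K_v$, its \textbf{clearance} is the distance from its new base to the previous end. After a slide, it equals the former distance between the two bases involved. After $\delta_d$, the clearance of $\bar x$ is the former distance from $K_d$ to $K_x$, and that of $x$ is the former distance from $K_{\bar d}$ to $K_{\bar x}$.

To find self-similar systems, we temporarily allow degenerate intervals, and slides between bases that touch. Slides then act linearly on the endpoints. In each construction below we give a sequence of moves, the \textbf{itinerary}, with primitive transition matrix $\mathsf M$. We also give a closed convex pointed cone $\mathcal C\neq\{0\}$ of systems on which the itinerary can be performed, and which it maps into itself. The intervals $K_v$ only grow, so Brouwer's theorem gives a nonzero $S\in\mathcal C$ that is sent to $\lambda S$. In our cones each end lies in a central base, so some width is positive. The vector $W$ of widths satisfies $\lambda W\geq\mathsf MW$. Hence all widths are positive and $\lambda>1$.

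It will remain to check that the bases in each slide are really disjoint. In both itineraries, the distance used in a move is at least the clearance of the direction that moves (for a switch, of the two directions of the shuttle). So clearances never decrease, except that a switch exchanges the two clearances of its shuttle. We only need to show that they are all positive.

\subsection{Prescribed lists}

\begin{thm}\label{thm:paralists}
Let $N\geq4$, $|L^+|=2N-2$ and $|L^-|=2N-4$. If $L^-$ supports $L^+$, there is a parageometric iwip with $L(\Phi)=L^+$ and $L(\Phi\inv)=L^-$.
\end{thm}

\begin{proof}
\emph{The graph.} Take one vertex $v$ for each of the $n$ entries of $L^-$, and write that entry as $b_v-2$. Let $\pi_v$ be the entry $\geq2$ of $L^+$ matched with it, or $0$ if there is none. Then $b_v-\pi_v\geq1$ and
\[
\sum(b_v-\pi_v)\geq(2N-4+2n)-(2N-2)=2n-2 .
\]
So there is a tree $Y$ on these vertices in which $v$ has valence at most $b_v-\pi_v$. Add $N-1$ oriented edges, the \textbf{chords}, so that $v$ has valence $b_v$. If $n\geq2$, choose the first chords so that they join the extremal vertices of $Y$ in an oriented cycle. All these edges will be central. At each vertex $v$, \textbf{pin} $\pi_v$ of the chord directions: the base of a pinned initial direction must have the form $[0,r]$, and that of a pinned terminal direction the form $[-r,0]$. Finally add one shuttle $x$. We call $x$ the right \textbf{walker} and $\bar x$ the left walker.

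We maintain the following condition and its mirror image.
\begin{itemize}
\item[(R)] The right walker is on top at its vertex $v$, as is one central direction, its \textbf{cover}. All other bases at $v$ lie to the left of $K_x$. At each other vertex, the first edge of the path in $Y$ towards $v$ is on top on the right.
\end{itemize}
Under (R), the walker can slide along any direction $e$ of $Y$ at $v$ other than its cover. Afterwards (R) holds with cover $\bar e$. The switch $\delta_d$ is possible when $d$ goes from the right walker to the left walker, $d$ is not the right cover and $\bar d$ is not the left cover. Afterwards they are the covers.

\emph{The itinerary.} To \textbf{visit} a chord $c$, after a different one, walk the right walker along $Y$ to the origin of $c$, walk the left walker to its terminus, and apply $\delta_c$. After the visit, the following excursions are possible. Each of them restores (R) and its mirror image, with covers $c$ and $\bar c$.
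\begin{enumerate}[(1)]
\item If $\bar c$ is not pinned, the right walker goes along $Y$ to the terminus of $c$ and returns by sliding along $\bar c$. This is allowed because $c$ is still on top. Along the way, the directions through which the walker entered remain on top, which restores (R). Symmetrically, if $c$ is not pinned, the left walker goes to the origin of $c$ and returns along $c$.
\item Let $e$ be an edge of the path in $Y$ from the origin to the terminus of $c$. The right walker goes to the origin of $e$, and the left walker to its terminus. We apply $\delta_e$, walk both back, and apply $\delta_c$.
\end{enumerate}
Choose an itinerary that starts and ends just after a visit to a chord $c_0$, and that visits every chord and makes all these excursions. Since there are at least three chords, we can add visits so that the number of switches is odd.

By the choice of the chords, every edge of $Y$ is switched, and is traversed by both walkers. Say that a walker \textbf{uses} the directions that serve as its cover and those along which it moves. Every central direction is used by a walker, and every unpinned one by both. The pinned endpoints never move, and every other endpoint of a central base is extended at some time.

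Let $\mathcal C$ be the cone defined by centrality, the pins, (R) and its mirror image, with covers $c_0$ and $\bar c_0$. It contains the system with $K_{c_0}=[0,1]$, $K_{\bar c_0}=[-1,0]$, $K_x=\{1\}$, $K_{\bar x}=\{-1\}$, and all other bases equal to $\{0\}$.

\emph{The map.} The derivative fixes the central directions and sends the walkers to central directions. The image of a central edge always crosses that edge. A switch on $d$ makes the image of $d$ cross $x$, and the next switch sends $x$ over the next switched edge. Since every central edge is switched, the transition matrix is primitive.

Each move creates the turn between the walker and its new cover. The next move of that walker, along a direction $e$, sends this turn to the turn between the cover and $e$, which then persists. A walker only re-enters a vertex through its last cover there or through the direction by which it left. So the directions used by one walker at a vertex lie in one component of the Whitehead graph. Each vertex has an unpinned direction, so the Whitehead graphs are connected.

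\emph{The clearances.} Let $S$ be given by Section~\ref{sec:itin}. The number of unpinned endpoints of central bases is
\[
2\sum b_v-\sum\pi_v\geq4n+2N-6>4n .
\]
So at some vertex, some walker uses at least three directions. When the walker is placed there, the previous end lies in exactly one base other than that of the cover. If the walker always moved along this direction, it would use the same two directions forever. So at some time it moves along a more distant one, and a clearance increases strictly. The number of switches is odd, so the itinerary exchanges the two clearances. Hence both are positive.

The unpinned endpoints are nonzero, because they have been extended. Proposition~\ref{prop:system} and Lemma~\ref{lem:chains} now give $L(\Phi\inv)=L^-$ and $L(\Phi)=L^+$.
\end{proof}

\subsection{Prescribed index of the inverse}

\begin{thm}\label{thm:paraindex}
If $N\geq3$ and $1\leq s\leq2N-4$, there is a parageometric iwip with $L(\Phi\inv)=(s)$.
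\end{thm}

\begin{proof}
Assume first that $(N,s)\neq(3,1)$. Let $\Gamma$ be the rose with the following edges:
\begin{itemize}
\item a central edge $z$, and $\lfloor s/2\rfloor$ further central edges, the chords;
\item if $s$ is odd, an edge $y$ such that $\bar y$ is central and $K_y$ is to the right of $K_z$;
\item $m=N-1-\lceil s/2\rceil\geq1$ shuttles $x_1,\dots,x_m$.
\end{itemize}
There are $s+2$ central directions. Note that $m\geq2$ when $s=1$.

The bases of $x_1,\dots,x_m$ follow one another outwards, in a \textbf{queue}. They lie beyond the base of their \textbf{partner}, which is $z$ if $s$ is even and $\bar y$ if $s$ is odd. On the left, $\bar x_1,\dots,\bar x_m$ form a queue with partner $\bar z$. The cone $\mathcal C$ is defined by these conditions, together with the requirement that $\bar z$ and $x_m$ be on top on the right, and $z$ and $\bar x_m$ on the left. It contains the system with $K_{\bar z}=[0,1]$, $K_z=[-1,0]$, $K_{x_j}=K_y=\{1\}$, $K_{\bar x_j}=\{-1\}$, and all other bases equal to $\{0\}$.

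When the reverse of its partner is on top, a queue can \textbf{rotate}: its innermost member slides along the partner and becomes the outermost. The base of the partner is only extended over the place just vacated, so the rotation can be repeated. A \textbf{round} consists of the following moves.
\begin{enumerate}[(a)]
\item If $s$ is odd, slide $y$ along $z$. This puts $y$ on top.
\item Rotate both queues completely, and continue until a chosen shuttle $x$ is outermost in both.
\item Apply $\delta_d$ with the shuttle $x$. Here $d$ is a chord if $s\geq2$, and $d$ is the shuttle next to $x$ in the queues if $s=1$.
\item Apply $\delta_{\bar z}$ with the shuttle $x$.
\end{enumerate}
The switches are allowed: in each case $x$ and $\bar x$ have just been placed, and the bases to be switched lie within the previous interval. They do not move the endpoints of the partners that face the queues, nor the right endpoint of $K_z$. After (d) the conditions defining $\mathcal C$ hold again, with the queues permuted cyclically. The itinerary is a sequence of rounds that uses every shuttle with every possible $d$, and ends with $x=x_m$.

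The derivative fixes the central directions, and the first round sends all the others to central ones. The image of every edge comes to cross $z$. By (d), the image of $z$ crosses each shuttle. Hence it later crosses $y$, by (b), and the chords, by (c). So the transition matrix is primitive. The rotations on the left create the turn $\{z,\bar z\}$. Moves (c) and (d) create $\{\bar z,d\}$ and $\{z,\bar d\}$ for each chord $d$. If $s$ is odd, (d) and the next (b) create $\{\bar z,\bar y\}$. So the Whitehead graph is connected.

Let $S$ be given by Section~\ref{sec:itin}. Each round contains two switches, so each clearance returns to its own side.
\begin{itemize}
\item The clearance of $y$ is positive. Indeed, (a) extends $K_z$ only over the old base of $y$, and the right end has advanced beyond that base during the previous switches.
\item If $s\geq2$, both ends have advanced between the last extension of the chord $d$ and the placing of $x$ and $\bar x$ in (b). So (c) makes both clearances of the shuttle positive.
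\item If $s=1$, the right end advances in (b), after the last extension of $K_{\bar z}$. So (d) makes the clearance of $\bar x$ positive. On the right, the first shuttle to move in (b) is placed beyond the base of $y$, which separates it from its predecessor. Its next slide therefore has positive distance. Every shuttle moves first in some round.
\end{itemize}
Proposition~\ref{prop:system} now applies.

For $(N,s)=(3,1)$, let $\lambda>1$ satisfy $\lambda^3=\lambda^2+1$. On the rose with edges $a,b,c$, take $K=[0,\lambda^4]$ and
\[
\begin{array}{lll}
K_{\bar a}=[0,\lambda],&K_{\bar b}=[0,\lambda^2],&K_{\bar c}=[0,1],\\[2pt]
K_a=[\lambda^3-\lambda,\lambda^3],&K_b=[\lambda^4-\lambda^2,\lambda^4],&K_c=[\lambda^4-1,\lambda^4].
\end{array}
\]
Since $\lambda^3-\lambda>1$, we can slide $a$ along $\bar c$. Renaming $a,b,c$ as $c,a,b$ then gives $\lambda S$. The induced map is $f:a\mapsto\bar bc$, $b\mapsto a$, $c\mapsto b$, and its transition matrix is primitive. The derivative permutes $\bar a,\bar b,\bar c$ cyclically and eventually sends $a,b,c$ to them. The iterates of the turn $\{b,c\}$ include $\{\bar a,\bar b\}$ and $\{\bar a,\bar c\}$. So Proposition~\ref{prop:system} applies to $f^3$.
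\end{proof}

\section{Geography of irreducible automorphisms}\label{sec:geo}

\begin{thm}\label{thm:main}
Let $N\geq3$.
\begin{enumerate}
\item A pair of integers $(s^+,s^-)$ equals $(\igeo(T_\Phi),\igeo(T_{\Phi\inv}))$ for some atoroidal iwip $\Phi\in\Out(\FN)$ if and only if $1\leq s^\pm\leq2N-2$ and $(s^+,s^-)\neq(2N-2,2N-2)$.
\item Any two lists whose sums are at most $2N-3$, and not both equal to $2N-3$, are $L(\Phi)$ and $L(\Phi\inv)$ for some pseudo-Levitt iwip $\Phi$.
\item If $\Phi$ is parageometric, then $L(\Phi\inv)$ supports $L(\Phi)$. Conversely, if $N\geq4$, $|L^+|=2N-2$, $|L^-|=2N-4$ and $L^-$ supports $L^+$, then some parageometric iwip has $L(\Phi)=L^+$ and $L(\Phi\inv)=L^-$.
\item If $N\geq4$, every list of sum $2N-2$ is the index list of a parageometric iwip.
\end{enumerate}
\end{thm}

\begin{proof}
Part (2) is Theorem~\ref{thm:pl}, applied to $\Phi$ or to its inverse.

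The conditions in (1) are necessary by \cite{GL} and the classification of \cite{CH}. For sufficiency we may assume $s^+\geq s^-$. If $s^+\leq2N-3$, use (2) or Proposition~\ref{prop:corner}. If $s^+=2N-2$ and $s^-\leq2N-4$, use Theorem~\ref{thm:paraindex}. The remaining pair $(2N-2,2N-3)$ is given by J\"ager and Lustig \cite{JL}, who exhibit in each rank $N\geq3$ an atoroidal iwip with $L(\Phi)=(2N-2)$ and $L(\Phi\inv)=(2N-3)$.

Let $\Phi$ be parageometric. An entry $\ell\geq2$ of $L(\Phi)$ comes from an orbit of points of valence $\ell+2$ in $T_\Phi$. By Theorem~\ref{thm:valence}, their $\CQ$-fibers have at least $\ell+1\geq3$ points. By Proposition~\ref{prop:facts}, this orbit contributes an entry at least $\ell-1$ to $L(\Phi\inv)$. Different orbits contribute different entries. The converse in (3) is Theorem~\ref{thm:paralists}.

For (4), the one-entry list is given by \cite{JL}. If $L^+$ has at least two entries, lower two of them by one and discard any zeros. The resulting list has sum $2N-4$ and supports $L^+$, so (3) applies.
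\end{proof}

In particular, if $\Phi$ is parageometric and $T_\Phi$ has $r$ orbits of branch points, then
\[
\igeo(T_{\Phi\inv})\geq2N-2-r .
\]
So the inverse of a parageometric automorphism can only have small index when the branching of $T_\Phi$ is spread over many orbits.

Two questions about lists remain open. Which pairs occur when both sums equal $2N-3$? Which pairs occur for parageometric automorphisms when $|L(\Phi\inv)|\neq2N-4$, or when $N=3$? In these cases we only have the obstruction in (3) and the examples above, and we do not claim that there is no further obstruction.

\subsection{Geographical memo}

The table summarizes the results for atoroidal iwips. Here $s^\pm=|L(\Phi^{\pm1})|$, and we assume $s^+\geq s^-\geq1$. Every pair of indices in the table occurs.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Automorphisms & Indices & Pairs of lists\\
\hline
pseudo-Levitt & $s^+\leq2N-3$,\ \ $s^-\leq2N-4$ & all occur\\
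 & $s^+=s^-=2N-3$ & not determined\\
\hline
parageometric & $s^+=2N-2$,\ \ $s^-=2N-4$ & exactly the supported ones, if $N\geq4$\\
 & $s^+=2N-2$,\ \ other $s^-\leq2N-3$ & support is necessary\\
\hline
\end{tabular}
\end{center}

\end{document}
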